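\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,titlesec}
\usepackage[margin=1in]{geometry}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Lpos}{\Lambda^{\mathrm{pos}}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ss}{SS}
\newcommand{\BunBb}{\overline{\Bun}_B}

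\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{The locus of local acyclicity on Drinfeld's compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campbell showed that the twisted intersection cohomology sheaf of Drinfeld's compactification is universally locally acyclic over the stack of $G$-bundles once the degree is antidominant enough compared with the defect. We give a criterion for local acyclicity at an individual point, for every twist, in terms of nilpotent Higgs fields and weights of the Langlands dual Lie algebra. The criterion is sufficient in every characteristic and necessary in characteristic zero. For curves of positive genus we also find, in every characteristic, the exact range of degrees in which the conclusion of Campbell's theorem holds.
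\end{abstract}

\section{Introduction}

\subsection{} Throughout, $X$ is a smooth connected projective curve of genus $g$ over an algebraically closed field $k$, and $G$ is a connected reductive $k$-group with simply connected derived group. Choose opposite Borel subgroups $B=TN$ and $B^-=TN^-$. The simple roots, simple coroots and fundamental coweights are $\check\alpha_i$, $\alpha_i$ and $\varpi_i$ for $i\in I$, and $\rho=\sum\varpi_i$. The $\alpha_i$ generate a monoid $\Lpos$, which defines the order on coweights. For $J\subset I$ we write $W_J$ for the corresponding subgroup of the Weyl group.

\subsection{} This paper is concerned with the locus where the $c$-twisted intersection cohomology sheaf $\IC^c$ of Drinfeld's compactification $\BunBb$ is universally locally acyclic (ULA) over $\Bun_G$. Let $\overline{\Bun}{}^\lambda_{B,\leq\mu}$ be the open substack of points of degree $\lambda$ and total defect at most $\mu=\sum m_i\alpha_i$. Using a resolution by stable maps, Campbell \cite[Theorem 4.2.1]{C} proved that $\IC^c$ is ULA there if every negative root has degree greater than $2g-2$ on the saturation of every point. This established a statement of Gaitsgory \cite[Proposition 7.9]{G}, and Yang \cite{Y} extended the method to Iwahori level structure. For the simple roots, Campbell's hypothesis reads
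\[ -\langle\check\alpha_i,\lambda\rangle>2g-2+2m_i. \]

We replace this hypothesis by a condition at a single point $z$. Theorem \ref{main} says that $\IC^c$ is ULA near $z$ if $z$ carries no nonzero \emph{admissible} nilpotent Higgs field, and that in characteristic zero the converse holds. To convey the idea, suppose that the twist is trivial and the Higgs field is generically regular. Its zeros then define a dominant coweight $\theta_x$ at each $x\in X$. The field is admissible when, for every $x$, the difference of $\theta_x$ and the defect at $x$ is a weight of the irreducible representation of the dual Lie algebra $\check\fg$ with highest weight $\theta_x$.

Theorem \ref{bound} is the resulting optimal form of Campbell's theorem. For $g\geq1$, in any characteristic, $\IC^c$ is ULA on $\overline{\Bun}{}^\lambda_{B,\leq\mu}$ if and only if for all $i$
\[ -\langle\check\alpha_i,\lambda\rangle>
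\begin{cases}
2g-2+m_i&\text{if the twist has trivial monodromy around the $i^{\text{th}}$ boundary divisor,}\\
2g-2+2m_i&\text{otherwise.}
\end{cases} \]
We do not prove the pointwise converse in positive characteristic, where a map can be locally acyclic without being transversal to the singular support.

\subsection{} The direct image of a sheaf from a resolution has summands other than $\IC^c$, so we work with the singular support of $\IC^c$ itself. Section \ref{localsec} reduces the problem to zastava spaces, by a variant of the local models of \cite{BFGM} and \cite{D}. In Section \ref{arcsec} the weights of $\check\fg$ arise from the Gelfand--Graev involutions of the affine closure of $T^*(G/N)$, for which see \cite{GK}. Section \ref{vansec} rules out unwanted components of the singular support, using the stalks computed in \cite{BFGM} and \cite{L}. For $\SL_n$ over $\mathbb{C}$ with trivial twist, that step is the theorem of Finkelberg, Kuznetsov and Mirkovi\'c \cite{FKM}. Our argument for it is suggested by Raskin's acyclicity theorem on zastava spaces \cite[Theorem 3.4.1]{Ra} and by the microlocal interpretation of Whittaker coefficients in \cite{FR} and \cite{NT}.

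\section{Admissible Higgs fields}

\subsection{} \label{conv} Put $\overline{G/N}=\Spec k[G]^N$. We regard $\BunBb$ as the stack of maps $X\to G\backslash\overline{G/N}/T$ which generically land in $G\backslash(G/N)/T$ (see \cite{BG}). A $k$-point amounts to a $B$-bundle $\sP_B$, its \emph{saturation}, and a $\Lpos$-valued divisor $\sum\mu_x\cdot x$, its \emph{defect}. In a local coordinate $t$ at $x$ and suitable frames, the map is $t\mapsto t^{\mu_x}N$. The degree $\lambda$ of the point is the degree of its $T$-bundle, so the saturation has degree $\lambda+\sum\mu_x$. (In \cite[Proposition 4.1.1]{C} the defect enters the degree of the saturation with the opposite sign.)

Sheaves are $\overline{\mathbb{Q}}_\ell$-sheaves or, in characteristic zero, regular holonomic $\mathscr{D}$-modules. In characteristic zero we pass to constructible sheaves over $\mathbb{C}$ by the usual comparison theorems.

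Let $c$ be a Kummer local system on $\Gm$, of any order. Let $\mathscr{L}$ be the ratio of the determinants of cohomology of the vector bundles with fiber $\fg$ attached to the $T$-bundle and to the $G$-bundle. This line bundle is canonically trivial on $\Bun_B$. On a chart of $\BunBb$ where $\mathscr{L}$ has been trivialized, the canonical trivialization is an invertible function $\sigma$ on the locus without defect, and $\IC^c$ is the intermediate extension of $\sigma^*c$, placed in perverse degree zero.

For a coroot $\alpha$ put $\kappa(\alpha)=\sum_{\check\beta>0}\langle\check\beta,\alpha\rangle^2$, and let $n_\alpha\in\{1,2,\ldots,\infty\}$ be the order of $c^{\otimes\kappa(\alpha)}$. Set
\[ I_c=\{i\in I\mid n_{\alpha_i}=1\}. \]
Up to a sign independent of $i$, the order of $\sigma$ along the $i^{\text{th}}$ boundary divisor is $\kappa(\alpha_i)$, the Dynkin index of $\fg$ as a representation of the $i^{\text{th}}$ root $\SL_2$. So $I_c$ indexes the boundary divisors with trivial monodromy.

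\subsection{} For $J\subset I$ and a dominant coweight $\theta=\sum\theta_i\varpi_i$ of the adjoint group, define
\[ \Pi_J(\theta)=\{\mu\in\Lpos\mid w(\theta-\mu)\leq\theta\text{ for all }w\in W_J\},\qquad \Gamma=\Pi_{I_c}(0). \]
Thus $\Gamma$ is the saturated monoid of coweights whose $W_{I_c}$-orbit lies in $\Lpos$. Let $\check e_i$ be the Chevalley generators of $\check\fn\subset\check\fg$, where $\check\fg$ is taken over $\mathbb{C}$.

\begin{lemma}\label{comb}
\emph{(a)} The set $\Pi_J(\theta)$ consists of the degrees in which $U(\check\fn)/\sum_{j\in J}U(\check\fn)\check e_j^{\,\theta_j+1}$ is nonzero. In particular, $\mu\in\Pi_I(\theta)$ if and only if $\theta-\mu$ is a weight of the irreducible $\check\fg$-module $V^\theta$.

\emph{(b)} The monoid $\Gamma$ is generated by the positive coroots $\alpha$ with $n_\alpha\neq1$, and $\Pi_{I_c}(\theta)=\Pi_I(\theta)+\Gamma$.
\end{lemma}

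\begin{proof}
The quotient in (a) is the parabolic Verma module of highest weight $\theta$, with degree $\mu$ corresponding to weight $\theta-\mu$. It is a sum of finite-dimensional modules over the Levi subalgebra attached to $J$, so its weights form a $W_J$-stable set bounded by $\theta$. Conversely, let $\mu\in\Pi_J(\theta)$. We may assume that $\theta-\mu$ is $J$-dominant. Let $\mu'$ be the part of $\mu$ supported outside $J$. Then $\theta-\mu'$ is a $J$-dominant weight of the module, and $\theta-\mu$ lies below it in the order of the Levi subalgebra. Hence $\theta-\mu$ is also a weight.

For (b), let $\Gamma'$ be the monoid generated by the indicated coroots. They are permuted by $s_j$ for $j\in I_c$, so $\Gamma'\subset\Gamma$. We claim that $\Gamma'$ contains every positive coroot $\beta$ not supported on $I_c$. We may take $\beta$ lowest in its $W_{I_c}$-orbit, so that $\langle\check\alpha_i,\beta\rangle>0$ for some $i\notin I_c$. If $n_\beta\neq1$ there is nothing to prove. Otherwise $\beta$ is strictly longer than $\alpha_i$. Then $\beta-\alpha_i=-s_\beta\alpha_i$ is a positive coroot of the same length as $\alpha_i$, which proves the claim.

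By (a) and the Poincar\'e--Birkhoff--Witt theorem, it follows that $\Pi_{I_c}(\theta)\subset\Pi_I(\theta)+\Gamma'$. Taking $\theta=0$ gives $\Gamma=\Gamma'$. The opposite inclusion is clear from the definitions.
\end{proof}

\subsection{} Let $\fb^\perp\subset\fn^\perp\subset\fg^*$ be the annihilators of $\fb$ and $\fn$, and fix root vectors $F_i\in\fg_{-\check\alpha_i}$. Let $z\in\BunBb(k)$ have saturation $\sP_B$ and defect $\sum\mu_x\cdot x$. A \emph{nilpotent Higgs field} at $z$ is a section $\phi\in H^0(X,\fb^\perp_{\sP_B}\otimes\omega_X)$. Evaluation on $F_i$ gives sections $\phi_i\in H^0(X,\check\alpha_i(\sP_B)\otimes\omega_X)$. Put
\[ J(\phi)=\{i\in I_c\mid\phi_i\neq0\},\qquad\theta_x(\phi)=\sum_{\phi_i\neq0}\ord_x(\phi_i)\,\varpi_i. \]
We define $J(\phi)$ and $\theta(\phi)$ in the same way for $\phi\in\fb^\perp[[t]]$.

\begin{definition}
The field $\phi$ is \emph{admissible} at $z$ if $\mu_x\in\Pi_{J(\phi)}(\theta_x(\phi))$ for all $x\in X$.
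\end{definition}

\begin{theorem}\label{main}
\emph{(a)} If $z$ has no nonzero admissible Higgs field, then $\IC^c$ is ULA over $\Bun_G$ in a neighborhood of $z$.

\emph{(b)} If $k$ has characteristic zero, the converse holds. More precisely, the admissible Higgs fields are exactly the covectors on $\Bun_G$ whose pullback lies in the singular support of $\IC^c$ at $z$.
\end{theorem}

When $I_c=\varnothing$ every nilpotent Higgs field is admissible, and the criterion is $H^1(X,(\fg/\fb)_{\sP_B})=0$. In general the admissible fields do not form a vector space. For $\SL_3$ with trivial twist and defect $(\alpha_1+\alpha_2)\cdot x$, they are cut out by $\phi_1(x)\phi_2(x)=0$.

Put $\epsilon_i=1$ for $i\in I_c$ and $\epsilon_i=2$ otherwise. For a coweight $\lambda$ and $\mu=\sum m_i\alpha_i\in\Lpos$, consider the conditions
\begin{align}
-\langle\check\alpha_i,\lambda\rangle&>2g-2+\epsilon_im_i&&\text{for all }i\in I,\label{simple}\\
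-\langle\check\alpha,\lambda+\mu'\rangle&>2g-2&&\text{for all nonsimple }\check\alpha>0\text{ and }0\leq\mu'\leq\mu.\label{nonsimple}
\end{align}

\begin{theorem}\label{bound}
Let $k$ have any characteristic. If $g\geq1$, then $\IC^c$ is ULA over $\Bun_G$ on $\overline{\Bun}{}^\lambda_{B,\leq\mu}$ if and only if \eqref{simple} holds. If $g=0$, conditions \eqref{simple} and \eqref{nonsimple} together are sufficient, the first is necessary, and in characteristic zero both are necessary.
\end{theorem}

Both theorems are proved in Section \ref{finalsec}.

\subsection{} We need the following properties of the singular support $\Ss(\mathscr{F})\subset T^*M$ of a perverse sheaf on a smooth variety. Call $y$ a \emph{characteristic point} of a function $f$ if $df_y\in\Ss(\mathscr{F})$.
\begin{itemize}
\item[(S1)] $\Ss(\mathscr{F})$ is closed, conical and of pure dimension $\dim M$. It is compatible with closed embeddings, smooth pullback and external products \cite{Be}, \cite{Sa2}.
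\item[(S2)] Given a map $M\to A$ of smooth varieties, if no nonzero covector on $A$ pulls back into $\Ss(\mathscr{F})$ at $y$, then $\mathscr{F}$ is ULA over $A$ near $y$ \cite{Be}, \cite{Ba}.
\item[(S3)] At an isolated characteristic point the vanishing cycles are nonzero and lie in a single degree \cite[Theorem 5.9 and Proposition 5.14]{Sa1}.
\item[(S4)] Over $\mathbb{C}$, the support of the vanishing cycles of $f$ is the set of characteristic points in $f^{-1}(0)$ \cite[Theorem 3.2]{M}.
\end{itemize}
Statements proved for torsion coefficients carry over to $\overline{\mathbb{Q}}_\ell$, since $\mathscr{F}$ has the same singular support as the reduction of a torsion-free perverse integral model \cite[Theorem 1.5]{Ba}.

On a singular scheme $Y$ we compute $\Ss$ in a local embedding into a smooth variety. By (S1), its fiber at $y$ is the preimage of a subset $\Ss_y$ of the Zariski cotangent space $T_y^*Y$, independent of the embedding. Stacks are treated through smooth charts.

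From now on $\Ss$ refers to $\IC^c$. Let $\Ss^0$ be the closure of the part of $\Ss$ over points without defect, and let $\Ss^\Gamma$ be the closure of the part over points whose defect takes values in $\Gamma$. We write $\Ss^\bullet$ for any one of $\Ss^0\subset\Ss^\Gamma\subset\Ss$. Each has well-defined fibers $\Ss^\bullet_y\subset T^*_yY$.

\section{The local model}\label{localsec}

\subsection{} For an effective divisor $E\subset X$, let $\mathscr{Y}_E$ classify points of $\BunBb$ without defect on $E$, together with a trivialization of the $B$-bundle on $E$. Let $\mathscr{A}_E$ classify $(G\times T)$-bundles trivialized on $E$, and let $\iota:\mathscr{Y}_E\to\mathscr{A}_E$ be the natural map.

For $X=\PP^1$ and $E=\infty$, the open locus of degree $-\mu=-\sum m_i\alpha_i$ where the $G$-bundle is trivial is the \emph{zastava space} $Z^\mu$. It is the affine scheme of polynomial maps $b:\A^1\to\overline{G/N}$ of the form
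\[ b=uQ,\qquad u\in N^-[[t^{-1}]],\quad u(\infty)=1,\qquad Q=\prod_i\alpha_i(Q_i), \]
with $Q_i$ monic of degree $m_i$. The locus $\mathring Z^\mu$ without defect is smooth, connected and dense, of dimension $2|\mu|=2\sum m_i$. Write $\pi:Z^\mu\to\A^\mu$ for the map $b\mapsto Q$, and put $o=t^\mu\in Z^\mu$.

Translations and dilations of $t$ act on $Z^\mu$, as does the adjoint torus by conjugation. The action $u\mapsto\rho(a)^{-1}u\rho(a)$ of $\Gm$, which we call the \emph{$\rho$-action}, contracts $Z^\mu$ onto the section $u=1$ of $\pi$. The line bundle $\mathscr{L}$ is trivial on $Z^\mu$, and the invertible function $\sigma$ on $\mathring Z^\mu$ is an eigenfunction for each of these connected groups. Hence $\IC^c$ is equivariant up to a Kummer twist.

For a tangent vector $\dot b\in T_oZ^\mu$, the element $\dot b\,t^{-\mu}$ lies in $t^{-1}\fb^-[t^{-1}]$ and determines $\dot b$. Since $\fn^\perp$ is dual to $\fb^-$, we get a surjection
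\[ \res:\fn^\perp[[t]]\longrightarrow T_o^*Z^\mu,\qquad\res(\phi)(\dot b)=\Res_{t=0}\langle\phi,\dot b\,t^{-\mu}\rangle\,dt. \]
It depends only on a finite jet of $\phi$. Define
\[ C^\bullet(\mu)=\res^{-1}(\Ss^\bullet_o)\subset\fn^\perp[[t]]. \]

\subsection{} Let $z\in\mathscr{Y}_E(k)$ have saturation $\sP_B$ and defect $\sum\mu_x\cdot x$. Choose a smooth chart $(S,s)$ at $\sP_B$ of the stack of $B$-bundles trivialized on $E$. For each defect point $x$ choose a uniformizer $t_x$ and a frame $e_x$ of the universal $B$-bundle on a Zariski neighborhood of $(x,s)$. Any frame of $\sP_B$ near $x$ extends to such a frame.

On an \'etale neighborhood of the base point $(s,o,\ldots,o)$ we define a map
\[ \Theta:S\times\prod_xZ^{\mu_x}\longrightarrow\mathscr{Y}_E \]
as follows. For $b_x=uQ$, let $D_x$ be the part near $x$ of the divisor of $\prod_iQ_i(t_x)$. Away from the $D_x$ we keep the $B$-bundle. We extend the induced $G$-bundle and $T$-bundle across $D_x$ by the frames $e_xu^{-1}$ and $e_xQ$. In these frames the map to $\overline{G/N}$ is $b_x$, which is regular. The base point goes to $z$. If $X=\PP^1$ and $t_x=t-x$, then $\Theta$ is already defined on a Zariski neighborhood.

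\begin{proposition}\label{model}
The map $\Theta$ is smooth at the base point. For a suitable trivialization of $\Theta^*\mathscr{L}$, the pullback of $\IC^c$ is, up to shift, the external product of the constant sheaf on $S$ and the sheaves $\IC^c$ on the $Z^{\mu_x}$.
\end{proposition}

\begin{proof}
Let $(R,\mathfrak m)$ be an Artin local ring and $\mathfrak a$ an ideal with $\mathfrak{ma}=0$. Suppose given an $R/\mathfrak a$-point deforming the base point, and a lift $z_R$ of its image. Fix a defect point and omit it from the notation.

Lift the frames of the $G$-bundle and the $T$-bundle to $R[[t]]$. Then $z_R$ gives a point $b\in\overline{G/N}(R[[t]])$ congruent to $t^\mu$ modulo $\mathfrak m$. Over $R((t))$ it lies in the open cell, so $b=ua$ with $u\in N^-(R((t)))$ and $a\in T(R((t)))$. Dominant weights take integral values on $a$. Weierstrass preparation therefore gives $a\in Q\cdot T(R[[t]])$ for a unique $Q\in\A^\mu(R)$. Also, $u$ is uniquely the product of an element of $N^-(R[[t]])$ and an element of $N^-(R[t^{-1}])$ equal to $1$ at infinity. After changing the frames by elements trivial modulo $\mathfrak a$, we thus have $b=uQ\in Z^\mu(R)$, lifting the given point.

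Multiplying the frame of the $G$-bundle by $u$ gives a frame $e'$ of the $B$-bundle on the punctured disc. Use it to extend the $B$-bundle across the defect point. Since $S$ is a smooth chart, the resulting $B$-bundle comes from an $R$-point of $S$ lifting the given one. The chosen frame is $e=e'\beta$, with $\beta\in B(R[[t]])$ trivial modulo $\mathfrak a$. Now $u$ is trivial modulo $\mathfrak m$, so $u$ commutes with $\beta$. Hence $e$ and $e'$ define the same modifications, and our $R$-point maps to $z_R$. This proves smoothness.

The line bundle $\Theta^*\mathscr{L}$ is the product of the relative determinants of the modifications along the $D_x$. Each factor, with its canonical trivialization away from the boundary, depends only on $b_x$. So $\sigma$ pulls back to the product of the functions $\sigma$ on the $\mathring Z^{\mu_x}$, and the second assertion follows.
\end{proof}

\subsection{} A covector on $\mathscr{A}_E$ at $\iota(z)$ is a pair $(\phi,-h)$, with $\phi\in H^0(X,\fg^*_{\sP_B}\otimes\omega_X(E))$ and $h\in H^0(X,\ft^*\otimes\omega_X(E))$.

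\begin{proposition}\label{local}
The covector $\iota^*(\phi,-h)$ lies in $\Ss^\bullet_z$ if and only if the following hold:
\begin{itemize}
\item[\emph{(i)}] $\phi$ takes values in $\fn^\perp$, and its image under $\fn^\perp\to\ft^*$ is $h$;
\item[\emph{(ii)}] at each defect point $x$, the expansion of $\phi/dt_x$ in the frame $e_x$ lies in $C^\bullet(\mu_x)$.
\end{itemize}
Moreover, $C^\bullet(\mu)$ is stable under $B[[t]]$.
\end{proposition}

\begin{proof}
The defect of $\Theta(s,(b_x))$ is the disjoint union of the defects of the $b_x$. By Proposition \ref{model} and (S1), the condition is therefore that the pullback along $\Theta$ has zero component along $S$, and that its other components lie in $\Ss^\bullet_o$.

On $S\times\{o\}$, the map $\iota\Theta$ induces the bundles and then twists the $T$-bundle by a fixed divisor. So the component along $S$ is $\phi|_\fb-h$, which gives (i). A tangent vector at $o$, with $\dot b\,t^{-\mu}=\dot u+\dot QQ^{-1}$, changes the gluing of the $G$-bundle by $-\dot u$ and that of the $T$-bundle by $\dot QQ^{-1}$. Serre duality is given by residues, so under (i) the component at $x$ is $\pm\res(\phi/dt_x)$. This gives (ii).

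For the last assertion, realize a given jet by a polynomial Higgs field on $\PP^1$ with a pole at infinity, and apply the criterion in two different frames.
\end{proof}

\subsection{} \label{poly} To deform Higgs fields we take $X=\PP^1$ and $E=n\cdot\infty$. Let $Y\subset\mathscr{Y}_E$ be the preimage of $Z^\mu$, and let $A\subset\mathscr{A}_E$ be the locus where the $G$-bundle is trivial and the $T$-bundle has degree $-\mu$. Then $A$ is a smooth scheme of dimension $(n-1)(\dim G+\dim T)$. Let $\sC^\bullet\subset Y\times_AT^*A$ be the closed subset of covectors which pull back into $\Ss^\bullet$.

A point of $\sC^\bullet$ gives $b\in Z^\mu$ and $\phi\in\fg^*[t]$ of degree at most $n-2$. Together these form a rational map
\[ \gamma=(b,\phi):\A^1\dashrightarrow\sM:=T^*(G/N)=\{(gN,\xi)\in G/N\times\fg^*\mid\xi(\Ad_g\fn)=0\}. \]
By Proposition \ref{local}, membership in $\sC^\bullet$ depends only on $\gamma$, so we suppress the level structure.

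For $n\gg0$, the calculation in that proposition and the surjectivity of $\res$ show that $\iota$ is surjective on cotangent spaces at $o$. It is thus \'etale locally a closed embedding, and near $o$ the set $\sC^\bullet$ is just $\Ss^\bullet$ computed in $A$. This has two consequences over a neighborhood of $o$. First, $\sC^0$ has pure dimension $\dim A$. Second, each point of $\sC^0$ (respectively $\sC^\Gamma$) is a specialization, along a smooth curve, of points of that set with zero (respectively $\Gamma$-valued) defect.

\section{Arcs in the cotangent bundle of $G/N$}\label{arcsec}

\subsection{} For a coroot $\beta$ let $H_\beta\in\ft$ be its differential, which is nonzero because the derived group is simply connected. Let $h_\beta=\xi(\Ad_gH_\beta)$, a function on $\sM$. On the locus $h_{\alpha_j}=0$ the function $\xi_j=\xi(\Ad_gF_j)$ is also well defined. The torus $T$ acts on $\sM$ from the right, and $\xi_j$ has weight $-\check\alpha_j$.

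Fix $j\in I$. Let $U_j$ be the unipotent radical of the minimal parabolic subgroup $P_j$, and put $K_j=\SL_2\ltimes U_j\subset P_j$. This group acts on $\A^2$ through $\SL_2$; we normalize $F_j$ to send the first basis vector $v_0$ to the second. Define
\[ \sM_j=G\times^{K_j}\{(v,v',\xi)\in\A^2\times\A^2\times\fg^*\mid\xi(y)=\det(v',yv)\text{ for all }y\in\operatorname{Lie}K_j\}. \]
This variety is smooth. The equations are symmetric in $v$ and $v'$, so interchanging them defines an involution $\tau_j$.

\begin{lemma}\label{GG}
\emph{(a)} The open subset $v\neq0$ of $\sM_j$ is $\sM$, and its complement has codimension two. In particular $\tau_j$ acts on $k[\sM]$. The element $\alpha_j(a)\in T$ acts by $(v,v')\mapsto(av,a^{-1}v')$. On the locus $h_{\alpha_j}=0$ in $\sM$ we have $v'=\xi_jv$, and where also $\xi_j\neq0$ the involution $\tau_j$ is the action of $\alpha_j(\xi_j)$.

\emph{(b)} In characteristic zero, the open subset of $\sM_j$ where $h_\beta\neq0$ for all positive $\beta\neq\alpha_j$ is affine.

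\emph{(c)} Let $\phi\in\fn^\perp[[t]]$. If $(t^\nu N,\phi)$ extends to a point of $\sM_j(k[[t]])$, then $\phi\in C^0(\nu)$.
\end{lemma}

\begin{proof}
The group $K_j$ acts transitively on $\A^2\setminus0$, and the stabilizer of $v_0$ is $N$. For $v=v_0$ the equations say that $\xi\in\fn^\perp$ and
\[ v'=(\xi(F_j),-\xi(H_{\alpha_j})). \]
This gives (a).

For (b), identify $\fg^*$ with $\fg$ by an invariant form, so that $\xi\in\operatorname{Lie}P_j$. The open condition says that $\operatorname{ad}\xi$ is invertible on $\operatorname{Lie}U_j$. In that case $U_j$ acts simply transitively on $\xi+\operatorname{Lie}U_j$. The open subset is therefore $G\times^{\SL_2}V$, where $V$ is the affine variety of triples satisfying the open condition with $\xi$ in the Levi subalgebra. A quotient of an affine variety by a free action of $\SL_2$ is affine.

In (c), projection to $G/K_j$ shows that $\nu=m\alpha_j$. Then $v=t^mv_0$ and $v'=t^{-m}(\phi(F_j),-\phi(H_{\alpha_j}))$. So $m\geq0$, and $t^m$ divides $\phi(F_j)$ and $\phi(H_{\alpha_j})$. Now $Z^{m\alpha_j}$ is the affine space of pairs $(R,Q_j)$ with $\deg R<m$, where $u$ is the element $R/Q_j$ of the root subgroup. Its tangent vectors at $o$ satisfy $\dot b\,t^{-\nu}=t^{-m}(\dot RF_j+\dot Q_jH_{\alpha_j})$. Hence $\res(\phi)=0$, which lies in $\Ss^0_o$.
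\end{proof}

\subsection{} The involutions give an upper bound in any characteristic.

\begin{proposition}\label{upper}
If $\phi\in\fb^\perp[[t]]$ lies in $C^\Gamma(\mu)$, then $\mu\in\Pi_{J(\phi)}(\theta(\phi))$.
\end{proposition}

\begin{proof}
Truncating at high order, we may assume that $\phi$ is a polynomial. By \S\ref{poly} there are a smooth pointed curve $(S,0)$ and a family $\gamma:\A^1\times S\dashrightarrow\sM$ with special member $(t^\mu N,\phi)$, whose general member has $\Gamma$-valued defect.

Let $f_a=0$ be the irreducible curves through $(0,0)$ along which $\gamma$ is not regular. None of them is the special fiber. By the Iwasawa decomposition there are coweights $\nu_a$ such that $\gamma\cdot\nu_a(f_a)^{-1}$ is regular at the generic point of the $a^{\text{th}}$ curve. The defect at a general point of that curve is a positive multiple of $\nu_a$, so $\nu_a\in\Gamma$. The map $\gamma\cdot\prod_a\nu_a(f_a)^{-1}$ is regular on a punctured neighborhood of $(0,0)$. Since the surface is smooth, the pullback of every element of $k[\sM]$ is regular at $(0,0)$.

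Call a coweight $\eta$ \emph{integral} if every element of $k[\sM]$ takes a value in $k[[t]]$ on $(t^\eta N,\phi)$. This property of a point of $\sM(k((t)))$ is unchanged by the action of $T[[t]]$. Restricting to the special fiber, we have shown that $\mu-\nu$ is integral for some $\nu\in\Gamma$.

An integral coweight lies in $\Lpos$, because $k[G]^N\subset k[\sM]$. Put $\theta=\theta(\phi)$ and let $j\in J(\phi)$. The value of $\xi_j$ on $(t^\eta N,\phi)$ has order $\langle\check\alpha_j,\theta-\eta\rangle$. By Lemma \ref{GG}(a), if $\eta$ is integral then so is
\[ \eta+\langle\check\alpha_j,\theta-\eta\rangle\alpha_j=\theta-s_j(\theta-\eta). \]
Hence $\mu-\nu\in\Pi_{J(\phi)}(\theta)$. This set is stable under addition of $\Gamma$.
\end{proof}

\subsection{} For the lower bound we move along root strings.

\begin{proposition}\label{lower}
Assume that $k$ has characteristic zero. Let $\phi\in\fb^\perp[t]$ have $\phi_i\neq0$ for all $i$, and put $\theta=\theta(\phi)$. Then $\phi\in C^0(\mu)$ for every $\mu\in\Pi_I(\theta)$.
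\end{proposition}

\begin{proof}
The case $\mu=0$ is trivial. Every weight of $V^\theta$ other than $\theta$ lies strictly below the top of its $\alpha_j$-string for some $j$. By induction it therefore suffices to prove the implication
\begin{equation}\label{string}
\phi\in C^0(\mu),\quad 0<l\leq\langle\check\alpha_j,\theta-\mu\rangle\quad\Longrightarrow\quad\phi\in C^0(\mu+l\alpha_j).
\end{equation}

Work in $\sC^0$ with $n\gg0$. The identical vanishing of the polynomial $h_{\alpha_j}(\gamma)$ amounts to $n-1$ equations. Let $\Xi$ be an irreducible component of their zero locus passing through $(o,\phi)$. Then
\[ \dim\Xi\geq\delta:=(n-1)(\dim G+\dim T-1). \]
We claim that a general point of $\Xi$ extends to a regular map $\A^1\to\sM_j$.

Put $\fq=\{\xi\in\fn^\perp\mid\xi(H_{\alpha_j})=0\}$. Let $\fq_1\subset\fq$ be the set of elements which are not regular in $\fg^*$. Let $\fq_2\subset\fq_1$ be the subset where moreover $\xi(H_\beta)=0$ for some positive $\beta\neq\alpha_j$. The space $\fq$ and each of its hyperplanes $\xi(H_\beta)=0$ contain a regular nilpotent element. So the $B$-stable cones $\fq_1$ and $\fq_2$ have codimension at least one and two in $\fq$.

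Consider a point $\gamma'$ of $\Xi$ near $(o,\phi)$, and a defect point $x$ of $\gamma'$. By \S\ref{poly}, $\gamma'$ is the special member of a family which maps a punctured neighborhood of $(x,0)$ in a smooth surface to $\sM$. The map $\sM\to\fg^*$ is affine over the regular locus, because $\sM$ is a $T$-torsor over the Grothendieck--Springer resolution. If the Higgs field were regular at $x$, the family would thus extend over $(x,0)$ and there would be no defect. So the value of the Higgs field at $x$, in a frame of the saturation, lies in $\fq_1$. If it lies outside $\fq_2$, the same argument with Lemma \ref{GG}(b) shows that $\gamma'$ extends over $x$ as a map to $\sM_j$.

Now count the points of $\Xi$ with $r$ defect points of given multiplicities and saturation of degree $-\nu$. The saturation $\sP_B$ with its level structure depends on $(n-1)\dim B+2|\nu|$ parameters, and the defect points on $r$ parameters. The possible $\sP_B$ form a bounded family independent of $n$, and $r\leq|\mu|$. So for $n\gg0$ the space $H^0(\PP^1,\fq_{\sP_B}\otimes\omega(E))$ has dimension $(n-1)(\dim B-1)-2|\nu|$, and it surjects onto the sum of the fibers at the $r$ points. These parameters total $\delta+r$. Requiring all $r$ values to lie in $\fq_1$, and one of them in $\fq_2$, leaves at most $\delta-1$. A general point of $\Xi$ therefore has no value in $\fq_2$ at a defect point, which proves the claim.

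Choose a family $\gamma_s$ in $\Xi$ over a smooth curve, with $\gamma_0=(o,\phi)$ and with general member as in the claim. The rational function $\xi_j(\gamma_0)$ has a zero of order $\langle\check\alpha_j,\theta-\mu\rangle\geq l$ at $t=0$. Hence at least $l$ zeros of $\xi_j(\gamma_s)$, counted with multiplicity, specialize to $0$. After a finite base change we obtain a family of monic polynomials $p_s(t)$ with $p_0=t^l$, such that $p_s$ divides the numerator of $\xi_j(\gamma_s)$ in lowest terms for general $s$.

For such $s$, the map $\gamma_s\cdot\alpha_j(p_s)$ is given locally by $(p_sv,p_s^{-1}v')$. It is again a regular map to $\sM_j$, since $v'=\xi_jv$. By Lemma \ref{GG}(c) and Proposition \ref{local}, it lies in the set $\sC^0$ attached to $\mu+l\alpha_j$. That set is closed, so it contains the special member $(t^{\mu+l\alpha_j},\phi)$. This proves \eqref{string}.
\end{proof}

\section{Vanishing cycles on zastava spaces}\label{vansec}

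\subsection{} In this section $k$ has any characteristic, and we prove that $\Ss=\Ss^\Gamma$. The input is the following description of stalks.

\begin{lemma}\label{stalk}
The stalk of $\IC^c$ at $o\in Z^\nu$ has a basis indexed by the ways of writing $\nu$ as an unordered sum of coweights $n_\alpha\alpha$, with $\alpha>0$ and $n_\alpha<\infty$. A sum with $r$ terms contributes in degree $-2r$.
\end{lemma}

\begin{proof}
Let $\nu=\sum m_i\alpha_i\neq0$. The weight of $\sigma$ for the $\rho$-action is $\pm\sum m_i\kappa(\alpha_i)\neq0$, as one sees at a general point of the section $u=1$. If $c$ has infinite order, $\IC^c$ is therefore equivariant against a nontrivial Kummer sheaf, and its stalk at the fixed point $o$ vanishes.

Suppose that $c$ has finite order. In characteristic zero the assertion is \cite[Theorem 4.1]{L}, applied to each simple factor of the derived group and transported by Proposition \ref{model}; the untwisted case is due to \cite{BFGM}. Some positive characteristics are excluded in \cite{L}, so we deduce the general case by specialization.

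The spaces $Z^\nu$, the sheaves $\sigma^*c$, and Proposition \ref{model} for $\PP^1$ with its proof all make sense over the Witt vectors of $k$. Let $\Psi_\nu$ be the nearby cycles of the sheaf $\IC^c$ on the generic fiber of $Z^\nu$. These are perverse extensions of $\sigma^*c$ which satisfy the product formula of Proposition \ref{model}. A combination of the $\rho$-action and dilation contracts $Z^\nu$ to $o$, and hyperbolic localization commutes with nearby cycles \cite{Ri}. So the stalk of $\Psi_\nu$ at $o$ is the stalk in characteristic zero, which lies in degrees at most $-2$.

A stratum with $r\geq1$ defect points and a $d$-dimensional family of saturations has dimension $d+r$. By the product formula, the stalks of $\Psi_\nu$ along it lie in degrees at most $-d-2r<-d-r$. The same holds for the Verdier dual, which corresponds to $c^{-1}$. Hence $\Psi_\nu=\IC^c$.
\end{proof}

\subsection{} Let $\psi\in\fb^\perp$ take the value $1$ on each $F_i$ and vanish on the other root spaces. We also write $\psi:N^-\to\A^1$ for the corresponding homomorphism. Let $f_\psi(uQ)$ be the coefficient of $t^{-1}$ in $\psi(u)$. This function on $Z^\mu$ has weight one for the $\rho$-action, and its differential at $o$ is $\res(\psi)$. With $Z_0^\mu=\pi^{-1}(t^\mu)$, define
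\[ e(\mu)=\chi_c(Z_0^\mu\cap f_\psi^{-1}(0),\IC^c)-\chi_c(Z_0^\mu\cap f_\psi^{-1}(1),\IC^c), \]
where $\chi_c$ is the compactly supported Euler characteristic.

\begin{lemma}\label{euler}
With the convention $\mathsf{x}^{\infty\alpha}=0$, we have
\[ \sum_\mu e(\mu)\,\mathsf{x}^\mu=\prod_{\alpha>0}\frac{1-\mathsf{x}^\alpha}{1-\mathsf{x}^{n_\alpha\alpha}}. \]
In particular $e(\mu)=0$ for $\mu\notin\Gamma$, and $e(\mu)=-1$ if $\mu$ is an indecomposable element of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathring Z_0^\nu=Z_0^\nu\cap\mathring Z^\nu$, and let $\mathring e(\nu)$ be the analogous difference for $\mathring Z_0^\nu$ with constant coefficients. The fiber $Z_0^\mu$ is the disjoint union of the strata $\mathring Z_0^\nu\cdot t^{\mu-\nu}$ for $0\leq\nu\leq\mu$. Apply Proposition \ref{model} with $S$ open in $\mathring Z^\nu$. It shows that the cohomology sheaves of $\IC^c$ on such a stratum are, Zariski locally, sums of copies of $f^*c$ for an invertible function $f$. The alternating sum of their ranks is the Euler characteristic of the stalk at $o\in Z^{\mu-\nu}$. A sheaf $f^*c$ has the same $\chi_c$ as the constant sheaf on every subvariety, by Deligne's theorem \cite{I}. In view of Lemma \ref{stalk}, it remains to prove
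\begin{equation}\label{denom}
\sum_\nu\mathring e(\nu)\,\mathsf{x}^\nu=\prod_{\alpha>0}(1-\mathsf{x}^\alpha).
\end{equation}

This is a specialization of the Casselman--Shalika formula, and it can be seen directly. The action $u(t)\mapsto\rho(a)^{-1}u(at)\rho(a)$ of $\Gm$ preserves $f_\psi$, so $\mathring e(\nu)$ can be computed on the fixed points. These have the form $u=t^\rho\bar ut^{-\rho}$ with $\bar u\in N^-$. If $\bar u\in BwB$, then $ut^\nu N$ extends over $0$ as a map to $G/N$ exactly when $\nu=\rho-w^{-1}\rho$, because $t^\rho Nt^{-\rho}\subset G[t]$. By the Weyl denominator formula, \eqref{denom} reduces to
\[ \chi_c(N^-\cap BwB\cap\psi^{-1}(0))-\chi_c(N^-\cap BwB\cap\psi^{-1}(1))=(-1)^{\ell(w)}. \]

These varieties are defined over $\mathbb{Z}$, so it suffices to prove the same identity for the numbers of points over every finite field. The nonzero fibers of $\psi$ on $N^-\cap BwB$ are isomorphic. Thus the difference of the numbers of points is the sum of $\zeta(\psi(\bar u))$ over $N^-\cap BwB$, for a nontrivial additive character $\zeta$. Extend $\zeta\circ\psi$ by zero from the open cell to a function on $G/B$. Its sum over each fiber of $G/B\to G/P_i$ is zero, so each simple Hecke operator $T_{s_i}$ acts on it by $-1$. Hence $T_w$ acts by $(-1)^{\ell(w)}$, and evaluating at the base point gives the identity.

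The final assertions follow from Lemma \ref{comb}(b).
\end{proof}

\subsection{} The function $f_\psi$ is invariant under translation of $t$. We break this symmetry with an extra variable. Let $f$ be a function on $\A^\mu$ vanishing at $t^\mu$, and put
\[ Z'=Z^\mu\times\A^1,\qquad o'=(o,0),\qquad\tilde f(b,y)=f_\psi(b)+y\,f(\pi(b)). \]
Let $\mathscr{F}$ be the perverse pullback of $\IC^c$ to $Z'$.

\begin{lemma}\label{milnor}
Suppose that $\tilde f$ has no characteristic points in a punctured neighborhood of $o'$. Then $o'$ is characteristic if and only if $e(\mu)\neq0$.
\end{lemma}

\begin{proof}
Let $\Gm$ act on $Z'$ by the $\rho$-action and with weight one on $y$. It contracts $Z'$ onto $\A^\mu$, and $\tilde f$ has weight one. The characteristic points other than $o'$ form a closed invariant set. Its image in $\A^\mu$ is its intersection with the fixed locus, so this image is closed and does not contain $t^\mu$. Restrict everything to the complement $U$ of the image. Then $o'$ is the only possible characteristic point.

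We compactify $(\pi,\tilde f):Z'\to U\times\A^1$ by
\[ \overline{Z}{}'=\{(z,r,a)\in Z'\times\A^1\times\A^1\mid\tilde f(z)=ra,\ (z,r)\text{ is not fixed}\}/\Gm, \]
where $r$ has weight one and $a$ has weight zero. This is a closed substack of a weighted projective bundle over $U\times\A^1$, and $Z'$ is the locus $r\neq0$. The extension of $\mathscr{F}$ by zero pulls back to the restriction of an external product. The three factors are $\mathscr{F}$, a Kummer sheaf in $r$ extended by zero, and the constant sheaf in $a$.

At a point with $r=0$ we have $z\neq o'$, so $d\tilde f_z\notin\Ss(\mathscr{F})$. By (S1) and (S2), the external product is ULA there for the map $(\tilde f-ra,a)$ to $\A^2$. Base change to $0\times\A^1$ shows that $a$ has no vanishing cycles on the boundary of $\overline Z{}'$. Proper base change applies, since the stabilizers are finite and the coefficients have characteristic zero. It identifies the vanishing cycles of $\tilde f$ at $o'$ with those of $a$ at $(t^\mu,0)$ for the complex $(\pi,\tilde f)_!\mathscr{F}$.

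By equivariance, this complex is over $U\times\Gm$ the external product of its restriction to $a=1$ and a Kummer sheaf. Its nearby cycles are therefore that restriction. Since $\tilde f=f_\psi$ over $t^\mu$, the vanishing cycles have Euler characteristic $\pm e(\mu)$. Now apply (S2) and (S3).
\end{proof}

\begin{proposition}\label{key}
On every $Z^\mu$ we have $\Ss=\Ss^\Gamma$.
\end{proposition}

\begin{proof}
We use induction on $\mu$. Let $\Delta\subset Z^\mu$ be the set of points $(t-x)^\mu$. At any other point all values of the defect are smaller than $\mu$, so the equality holds off $\Delta$ by Proposition \ref{model}. If $\mu\in\Gamma$, it holds over $\Delta$ by definition. Assume that $\mu\notin\Gamma$ and that the equality fails.

Embed $Z^\mu$ in a smooth variety $M$, equivariantly for translations. The components of $\Ss$ not contained in $\Ss^\Gamma$ lie over the curve $\Delta$. They are translation invariant and have dimension $\dim M$, so their fibers at $o$ are conical hypersurfaces. Proposition \ref{upper} gives $\psi\notin C^\Gamma(\mu)$. Thus, in a space of jets of sufficiently high order, $C(\mu)$ is a proper closed subset of the form
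\[ C(\mu)=C^\Gamma(\mu)\cup\{P=0\}, \]
where $P$ is a nonconstant homogeneous polynomial in $\res(\phi)$. The connected group $N[[t]]$ preserves each irreducible component of $C(\mu)$ by Proposition \ref{local}, and it has no characters. So $P$ is $N[[t]]$-invariant.

Write $\fn^\perp=\ft^*\oplus\fb^\perp$, and let $h$ be the $\ft^*$-component of $\phi$. Suppose that $h(0)(H_\beta)\neq0$ for all coroots $\beta$. The root subgroup of a positive root $\check\beta$ changes the component $\phi|_{\fg_{-\check\beta}}$ by an arbitrary multiple of $h(H_\beta)$. It does not change $h$ or any other component of equal or smaller height. By induction on height, $\phi$ is therefore $N[[t]]$-conjugate to $h$. Such $\phi$ are dense, so $P(\phi)=P(h)$ identically. In particular $P(\psi)=0$.

Take for $f$ a general affine function on $\A^\mu$ vanishing at $t^\mu$. Then $f\circ\pi$ has finitely many zeros on $\Delta$, and $d(f\circ\pi)_o=\res(h)$ for some $h\in\ft^*[[t]]$ with $P(h)\neq0$. At a characteristic point $(b,y)$ of $\tilde f$ we have
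\[ f(\pi(b))=0,\qquad df_\psi+y\,d(f\circ\pi)\in\Ss_b. \]
Near $o'$ this covector is not in the closed set $\Ss^\Gamma$. Hence $b\in\Delta$, and so $b=o$. The remaining condition is $P(\psi+yh)=y^{\deg P}P(h)=0$, that is, $y=0$. Thus $o'$ is an isolated characteristic point. Lemma \ref{milnor} gives $e(\mu)\neq0$, contrary to Lemma \ref{euler}.
\end{proof}

\section{Local acyclicity}\label{finalsec}

\subsection{} We first combine the local results.

\begin{proposition}\label{localmain}
Let $\phi\in\fb^\perp[[t]]$. If $\phi\in C(\mu)$, then $\mu\in\Pi_{J(\phi)}(\theta(\phi))$. In characteristic zero the converse holds.
\end{proposition}

\begin{proof}
The first assertion follows from Propositions \ref{upper} and \ref{key}.

For the converse, truncate $\phi$ at high order, and replace each identically vanishing $\phi_i$ by a high power of $t$. This does not change $\res(\phi)$. By Lemma \ref{comb}(a) it also preserves the hypothesis on $\mu$, since the new relations do not affect degree $\mu$. So we may assume that $\phi$ is a polynomial with all $\phi_i\neq0$. By Lemma \ref{comb}(b) we can write
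\[ \mu=\mu_0+\beta_1+\cdots+\beta_r, \]
with $\mu_0\in\Pi_I(\theta(\phi))$ and each $\beta_a$ indecomposable in $\Gamma$.

Proposition \ref{lower} gives $\phi\in C(\mu_0)$. We also have $\psi\in C(\beta_a)$, for otherwise Lemma \ref{milnor} with $f=0$ would give $e(\beta_a)=0$. In characteristic zero the orbit map $B\to B\cdot\psi$ is smooth, and its image is the subset of $\fb^\perp$ where all simple components are nonzero. So $C(\beta_a)$ contains every element of $\fb^\perp[[t]]$ whose simple components are units.

By Proposition \ref{local}, the pair $(t^{\mu_0}\prod_a(t-x_a)^{\beta_a},\phi)$ therefore lies in $\sC$ for general $x_1,\ldots,x_r\in\A^1$. Since $\sC$ is closed, we may set all $x_a=0$. This gives $\phi\in C(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{local} with $E=0$ and $h=0$, together with Proposition \ref{localmain}. A covector on $\Bun_G$ whose pullback lies in $\Ss_z$ is then an admissible Higgs field, and in characteristic zero the converse holds.

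Let $A\to\Bun_G$ be a smooth chart, and consider $\IC^c$ on a chart of $\BunBb\times_{\Bun_G}A$. The sheaf is pulled back from $\BunBb$. Hence a covector on $A$ which pulls back into its singular support annihilates the fibers of $A\to\Bun_G$, and so comes from $\Bun_G$. Part (a) now follows from (S2).

For (b), let $\phi\neq0$ be admissible, and choose a function on $A$ with differential $\phi$ at a point over $z$. This function is smooth there. If $\IC^c$ were ULA over $\Bun_G$ near $z$, the pullback of the function would have no vanishing cycles nearby. This contradicts (S4).
\end{proof}

\subsection{} It remains to extract the range of degrees, and to show that it is sharp in every characteristic.

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\check\alpha=\sum a_i\check\alpha_i$ be a nonsimple positive root. Each $s_i\check\alpha$ is positive, so $\langle\check\alpha,\alpha_i\rangle\leq a_i$. For $0\leq\mu'\leq\mu$ we get
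\[ -\langle\check\alpha,\lambda+\mu'\rangle\geq\sum_ia_i(-\langle\check\alpha_i,\lambda\rangle-m_i). \]
Hence \eqref{simple} implies \eqref{nonsimple} when $g\geq1$.

Assume both conditions, and let $\phi$ be admissible at a point of degree $\lambda$ and total defect $\mu'=\sum m_i'\alpha_i\leq\mu$. Suppose that $\phi_i\neq0$. Then
\[ 0\leq\sum_x\ord_x\phi_i=2g-2+\langle\check\alpha_i,\lambda+\mu'\rangle\leq2g-2+\langle\check\alpha_i,\lambda\rangle+2m_i, \]
so \eqref{simple} forces $i\in I_c$. The inequality $s_i(\theta_x-\mu_x)\leq\theta_x$ says that the coefficient of $\alpha_i$ in $\mu_x$ is at least $\langle\check\alpha_i,\mu_x\rangle-\ord_x\phi_i$. Summing over $x$ gives
\[ m_i'\geq-\langle\check\alpha_i,\lambda\rangle-(2g-2), \]
which contradicts \eqref{simple}. So all $\phi_i$ vanish. Then $\phi$ is a section of a bundle filtered by the line bundles $\check\alpha(\sP_B)\otimes\omega_X$ with $\check\alpha>0$ nonsimple. These have negative degree by \eqref{nonsimple}, so $\phi=0$ and Theorem \ref{main}(a) applies.

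Suppose next that \eqref{simple} fails for $i$, and put $m=m_i$. Choose a reduced effective divisor $D'$ of degree
\[ 2g-2+\langle\check\alpha_i,\lambda\rangle+2m\geq(2-\epsilon_i)m. \]
Choose a reduced effective divisor $D$ of degree $m$, contained in $D'$ if $i\in I_c$ and disjoint from $D'$ otherwise. Since the Jacobian is divisible, there is a $T$-bundle $\sP$ of degree $\lambda+m\alpha_i$ such that $\check\alpha_i(\sP)\otimes\omega_X$ has a section $\phi_i$ with divisor $D'$. Let $\mathscr{N}$ be the stack of $B^-$-bundles whose induced $T$-bundle is identified with $\sP$, and put $L=\check\alpha_i(\sP)^{-1}$. The projection $\mathscr{N}\to H^1(X,L)$, followed by pairing with $\phi_i$, is a smooth function on $\mathscr{N}$.

Let $Z\subset\overline{\Bun}{}_B^\lambda\times_{\Bun_G}\mathscr{N}$ be the open locus where the two reductions are generically transversal. This is the zastava space of $X$ of degree $m\alpha_i$ (see \cite{BFGM}), namely the vector bundle over $X^{(m)}$ whose fiber at a divisor $D''$ is $H^0(X,L(D'')/L)$. Its points have defect at most $m\alpha_i\leq\mu$. If $\IC^c$ were ULA on $\overline{\Bun}{}^\lambda_{B,\leq\mu}$, the pullback of our function to $Z$ would therefore have no vanishing cycles.

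Near the zero vector over $D$, take as \'etale coordinates the positions $w_r$ of the $m$ poles and their residues $y_r$. The boundary is $y_1\cdots y_m=0$, and the function is
\[ \pm\sum_{r=1}^m\phi_i(w_r)\,y_r. \]
If $m=0$, this is a constant function on a point, which is not locally acyclic. If $m>0$ and $i\in I_c$, the sheaf is lisse and the function has a nondegenerate critical point. If $m>0$ and $i\notin I_c$, rescaling the $y_r$ turns the function into $\sum y_r$. The sheaf is then, \'etale locally, the pullback from $\A^m$ of an external product of nontrivial Kummer sheaves extended by zero, and the origin of $\A^m$ is an isolated characteristic point. In both of the latter cases (S3) gives nonzero vanishing cycles. So \eqref{simple} is necessary.

Finally, suppose that \eqref{nonsimple} fails for $\check\alpha$ and $\mu'$. Choose $\sP_B$ induced from a $T$-bundle of degree $\lambda+\mu'$, such that $\check\alpha(\sP_B)\otimes\omega_X$ has a nonzero section. This section is a nilpotent Higgs field with $J(\phi)=\varnothing$, so it is admissible for any defect of total degree $\mu'$. In characteristic zero, Theorem \ref{main}(b) shows that $\IC^c$ is not ULA on $\overline{\Bun}{}^\lambda_{B,\leq\mu}$.
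\end{proof}

\end{document}
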